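# Dissipation Driven Collapse and Revival of a Quasi-Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian *et al.* observed that a pulse of atom loss starts a coherent exchange of atoms between the condensate and the thermal part of a trapped Bose gas. Their theory, a numerical mean-field calculation for a weakly interacting one-dimensional gas, gives only a small modulation. We treat the same one-dimensional gas at infinite repulsion, with no mean-field or kinetic approximation, and prove that the exchange becomes complete and never decays. After a sudden pulse of loss and photon recoil, the condensate number of an $N$-atom gas is at least of order $\sqrt N$ at every multiple of half the trap period, and at most of order $(\ln N)^4$ at any other fixed time. The oscillation thus has frequency exactly $2\omega$ and a contrast tending to one. A second, spatially patterned pulse turns the motion into an undamped oscillation of the total atom number, with amplitude proportional to $N$. Both results hold for any lost fraction and any fixed $k_BT/\hbar\omega$.

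---

Ultracold gases can keep many-body coherence long enough to display breathing modes protected by symmetry [1,2], revivals of a matter-wave field [3], and recurrences of phase correlations [4]. In these examples the motion is started by changing the Hamiltonian. Tian *et al.* [5] showed that dissipation can also start it. After a loss pulse, the condensate and thermal populations of their gas oscillated in antiphase, at roughly twice the trap frequency. A second pulse made the final atom number oscillate with the waiting time.

How large and how long-lived can this exchange be? The calculation of Ref. [5] gives a small amplitude, which its authors attribute to the weak interaction and small atom number it can handle. At strong coupling, Maki *et al.* [6] used a Boltzmann equation to show that two-body loss makes the cloud width oscillate at $2\omega$, without damping once the loss stops. References [7,8] describe how slow loss changes the rapidity distribution. These kinetic theories do not follow the condensate number. Exact periodicity of trapped hard-core bosons is known after trap and interaction quenches [2,9], but it does not imply any exchange: a trap quench leaves the condensate number constant. Loss of coherence has been found in lattice protocols [10,11]. We know of no proof that dissipation drives a large, persistent exchange.

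In this letter we give such a proof. It has three ingredients. First, once the positions of the lost atoms are specified, the remaining gas maps to a Slater determinant whose orbitals all vanish at those positions. Second, the trap converts these nodes into large number fluctuations in short intervals. Third, such fluctuations destroy the condensate, until the trap refocuses the state half a period later.

*Model System.* We set $\hbar$, $k_B$, the atomic mass and $\omega$ to one, and take

$$H=\sum_j\tfrac12(p_j^2+x_j^2)+g\sum_{i<j}\delta(x_i-x_j),\qquad g\to+\infty. \tag{1}$$

Multiplication by $\prod_{i<j}\operatorname{sgn}(x_i-x_j)$ maps this Tonks–Girardeau gas to free fermions with the same density [12]. The initial state $\rho$ is the Gibbs state of $N$ atoms at temperature $T\ge0$.

As in Ref. [5], a scattered photon either removes an atom or gives it a recoil $q$. With $\mathcal L[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$, the dissipator is

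$$\Gamma_{\rm l}\int dx\,\mathcal L[\hat\Psi(x)]+\Gamma_{\rm r}\,\mathbb E_q\,\mathcal L\Big[\sum_je^{iqx_j}\Big], \tag{2}$$

where $q$ has a symmetric distribution of bounded support. The pulse is sudden: its duration $\tau$ tends to zero at fixed $\eta=e^{-\Gamma_{\rm l}\tau}$ and $\zeta=\Gamma_{\rm r}\tau$. The gas then evolves under $H$ for a waiting time $t$.

Let $\gamma_t$ be the bosonic one-body density matrix. Its largest eigenvalue is the condensate number $N_{\rm c}(t)$ [13], and the thermal number is $\eta N-N_{\rm c}(t)$. The ground state is a quasi-condensate, with $N_{\rm c}$ of order $\sqrt N$ [14].

For the readout, a second sudden pulse keeps an atom at $x$ with probability $\sin^2(Kx/2)$, where $K=\sigma/\sqrt{2N}$. The mean final atom number is $N_{\rm f}(t)$.

*Main Finding.* Throughout, $c$ and $C$ are positive constants, independent of $N$ and $t$, whose values may change from line to line.

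**Theorem.** *Fix $0<\eta<1$, $\zeta\ge0$, $T\ge0$ and the recoil distribution. For all sufficiently large $N$ and every integer $j\ge0$:*

*(i) The many-body state is periodic in $t$ with period $\pi$.*

*(ii) The condensate revives and collapses according to*

$$N_{\rm c}(j\pi)\ge c\sqrt N,\qquad N_{\rm c}(t)\le\frac{C(\ln N)^4}{|\sin t|}\quad\text{for all }t. \tag{3}$$

*(iii) For a suitable $\sigma$ independent of $N$,*

$$N_{\rm f}(j\pi)-N_{\rm f}(j\pi+\pi/2)\ge cN. \tag{4}$$

*If $\eta\le1/2$, one can take $\sigma=5.14$, and then $N_{\rm f}(j\pi)\ge1.13\,N_{\rm f}(j\pi+\pi/2)$.*

Part (i) is the known periodicity of the trapped gas. The central new statement is the upper bound in Eq. (3). It shows that the fundamental frequency is exactly $2\omega$, and that in every period

$$\frac{\max N_{\rm c}-\min N_{\rm c}}{\max N_{\rm c}+\min N_{\rm c}}\ge1-\frac{C(\ln N)^4}{\sqrt N}.$$

At fixed $t$ the upper bound is optimal up to the logarithm. Indeed, the energy is at most $CN^2$, so half of the atoms occupy the lowest $CN$ oscillator levels, and $N_{\rm c}(t)\ge c$.

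The readout must be selective, since a uniform pulse removes a fixed fraction. In the two-rate description of Ref. [5], the second pulse keeps condensate and thermal atoms with probabilities $\eta_{\rm c}<\eta_{\rm t}$. It leaves $\eta_{\rm t}\eta N-(\eta_{\rm t}-\eta_{\rm c})N_{\rm c}(t)$ atoms, so Eq. (3) gives an undamped signal for that readout too. The patterned pulse probes the density instead and gives a signal of order $N$.

*Physical Mechanism.* Uniform loss only multiplies $\gamma$ by $\eta$, so at first it leaves the condensate fraction unchanged. However, every lost atom leaves a node and a sign flip in each fermionic orbital.

The trap then rotates phase space. At time $t$, an atom lies in a short interval only if its initial wave function had a slowly varying modulus. An orbital with closely spaced nodes cannot have this form. Each atom is therefore delocalized across the ends of the interval, and the atom number inside fluctuates strongly.

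Bosonic coherence between two points involves the parity of the number of fermions between them. The fluctuations randomize this parity and destroy the condensate. At $t=\pi$ the rotation becomes a reflection and the coherence returns.

*Theoretical Calculations.* We now prove the theorem. In each number sector, the propagator at $t=\pi$ is the reflection $x\to-x$ times a phase. The state after the pulse is reflection symmetric and has no coherence between number sectors. This proves (i).

Let $I$ be the interval between $x$ and $x'$. Let $X$ denote the other $N-1$ coordinates, and $N_I(X)$ the number of them in $I$. Define

$$\mathcal C_z(x,x')=N\int dX\,\rho(x,X;x',X)\,z^{N_I(X)}.$$

The bosonic kernel $\rho$ is nonnegative by the Feynman–Kac formula, so $\mathcal C_z\ge0$ for $z\ge0$. Just after the pulse, the bosonic and fermionic one-body density matrices are

$$\gamma_0=\eta D\,\mathcal C_1,\qquad \gamma^{\rm F}_0=\eta D\,\mathcal C_{1-2\eta}. \tag{5}$$

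The factor $\eta$ is the survival probability of the atom at $x$. Recoil gives the factor $D(x,x')=\exp[-\zeta(1-\mathbb E_q\cos q(x-x'))]$, which lies in $[e^{-2\zeta},1]$. In $\gamma_0^{\rm F}$, each atom in $I$ contributes $-1$ if it survives and $+1$ if it is lost, with mean $1-2\eta$.

For any $\phi\ge0$, Eq. (5) gives

$$\langle\phi|\gamma_0|\phi\rangle\ge\eta e^{-2\zeta}\langle\phi|\mathcal C_1|\phi\rangle\ge\eta e^{-2\zeta}p_0\langle\phi|\gamma_{\rm gs}|\phi\rangle.$$

Here $\gamma_{\rm gs}$ is the ground-state one-body density matrix and $p_0$ is the Gibbs weight of the ground state. Equations (S1) and (S5) of the Supplementary Materials then give the revival bound in Eq. (3).

For the collapse we show that every Slater determinant, with density $n$, satisfies

$$|\gamma(x,x')|\le e^{1/2}\sqrt{n(x)n(x')}\;e^{-2\operatorname{Var}N_I}. \tag{6}$$

We need a lower bound on the variance only for short intervals, because $\sqrt{\operatorname{Var}N_I}$ obeys the triangle inequality in the end points of $I$. Sections III and IV of the Supplementary Materials carry out both steps.

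Finally, $N_{\rm f}(t)=\frac12[\eta N-F(t)]$ with $F(t)=\int\cos(Kx)\gamma_t(x,x)\,dx$. At $t=0$ the density follows the semicircle law (S3). At $t=\pi/2$ it equals the fermionic momentum distribution just after the pulse. Hence

$$\frac{F(0)}{N}\to\frac{2\eta J_1(\sigma)}{\sigma},\qquad F(\pi/2)=\int\gamma_0^{\rm F}(x+K,x)\,dx. \tag{7}$$

For $\eta\le1/2$, Eq. (5) gives $F(\pi/2)\ge0$. Since $2J_1(\sigma)/\sigma<-0.132$ at $\sigma=5.14$, part (iii) follows in this case. Section V treats all $\eta$.

*Discussion and Outlook.* Dissipation alone can empty and refill a quasi-condensate indefinitely. The theorem assumes infinite repulsion and sudden pulses, and the constants in Eq. (3) are not optimized. At fixed $N$ both limits are continuous over bounded waiting times, since the quadratic forms of $H$ increase with $g$ and the dissipator is bounded. A contrast close to one over any prescribed number of periods is therefore reached at finite $g$ and $\tau$. We have no thresholds for $g$ and $\tau$ that are uniform in $N$.

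The theorem does not describe the three-dimensional gas of Ref. [5], but one exact statement holds there at any temperature. Take any smooth, bounded pair potential $U$, set $\omega_z=1$, and let $Z=\sum_jz_j$ and $P_z=\sum_jp_{z,j}$. Kohn's theorem [15] gives $Z(t)=Z\cos t+P_z\sin t$. A pure loss pulse maps $\langle Z^2\rangle$ to $\eta^2\langle Z^2\rangle+\eta(1-\eta)\langle\sum_jz_j^2\rangle$, and acts likewise on the other second moments. In equilibrium $\langle Z^2\rangle=\langle P_z^2\rangle$, and the symmetrized mixed moments vanish. The virial theorem then gives

$$\langle Z^2\rangle_t=\text{const}-\tfrac12\eta(1-\eta)\Big\langle\sum_{i<j}z_{ij}\,\partial_zU(\mathbf r_{ij})\Big\rangle_{\rm eq}\cos2t.$$

So loss excites an undamped $2\omega_z$ oscillation whenever this virial is nonzero. Whether a true three-dimensional condensate can also be made to collapse and revive completely by loss remains open.

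---

# Supplementary Materials

Section I writes the state after the pulse as a mixture of Slater determinants. Section II states the three published estimates that we use. Section III bounds the condensate number by number fluctuations, and Section IV shows that loss creates these fluctuations. Section V completes the proof of Eq. (4).

## I. Calculation of the state after the pulse

An eigenstate of $H$ maps to the Slater determinant of a space $V$ spanned by $N$ oscillator levels. Its excitation energy $m$ is an integer, and the degeneracy is at most the number of partitions of $m$. Thus $1\le\sum e^{-m/T}\le\prod_{l\ge1}(1-e^{-l/T})^{-1}$, where the sum runs over eigenstates. Using this at $T$ and at $2T$ gives

$$p_0\ge c,\qquad \mathbb E\,e^{m/(2T)}\le C. \tag{S1}$$

At $T=0$ we simply have $m=0$.

The loss term in Eq. (2) traces out each atom independently with probability $1-\eta$. The recoil term multiplies the many-body kernel by

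$$\exp\Big[-\tfrac\zeta2\,\mathbb E_q\Big|\sum_j\big(e^{iqx_j}-e^{iqx'_j}\big)\Big|^2\Big].$$

The two operations commute, because a traced atom has $x_j=x_j'$. The recoil factor is the average effect of a phase imprint $\prod_je^{i\theta(x_j)}$, where $\theta$ is a centered Gaussian field with covariance $\zeta\,\mathbb E_q\cos q(x-x')$. In particular, $D=\mathbb E\,e^{i\theta(x)-i\theta(x')}$.

Now condition on $V$, on $\theta$, and on the set $Y$ of positions of the lost atoms. Evaluations at the points of $Y$ are almost surely linearly independent on $V$, since otherwise the wave function vanishes. Choose a basis of $V$ whose first $N-|Y|$ elements vanish on $Y$. The determinant is then block triangular, and it is proportional to the determinant of these elements at the surviving positions.

The Bose–Fermi signs between surviving and lost atoms multiply each orbital by $s(x)=\prod_{y\in Y}\operatorname{sgn}(x-y)$. The conditional state therefore maps to the Slater determinant of

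$$V_Y=\{\,e^{i\theta}s f_0:\ f_0\in V,\ f_0|_Y=0\,\}. \tag{S2}$$

The matrix $\gamma_t$ is the average of the conditional matrices $\gamma_t^{Y}$. Hence $N_{\rm c}(t)\le\mathbb E\|\gamma^Y_t\|$.

## II. Review of three known estimates

**Semicircle law.** The ground-state density is the level density of the Gaussian unitary ensemble (GUE). Its normalized distribution function is uniformly within $C/N$ of that of the semicircle [16]. An eigenstate with excitation energy $m$ differs from the ground state in at most $m$ orbitals. So in that state, for every interval $J$,

$$\Big|\langle N_J\rangle-\frac1\pi\int_J\sqrt{(2N-x^2)_+}\,dx\Big|\le C+m. \tag{S3}$$

**Markov–Bernstein inequality.** Let $f_0$ be $e^{-x^2/2}$ times a polynomial of degree at most $L$, and let $R=\sqrt{2L}$. The $L^2$ case of the inequality of Ref. [17] reads

$$\int\frac{|f_0'(x)|^2\,dx}{\max\{1-|x|/R,\;L^{-2/3}\}}\le CR^2\|f_0\|^2. \tag{S4}$$

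**Ground-state coherence.** Up to an explicit factor, $\gamma_{\rm gs}(x,x')$ is the average of $|\det(x-\mathsf H)\det(x'-\mathsf H)|$ over GUE matrices $\mathsf H$ of size $N-1$. Its asymptotics were found in Ref. [14] and follow rigorously from the main theorem of Ref. [18]. With $a=\sqrt{2(N-1)}$ and fixed $u\ne u'$ in $(-1,1)$,

$$\gamma_{\rm gs}(au,au')\to c_*\,\frac{[(1-u^2)(1-u'^2)]^{1/8}}{|u-u'|^{1/2}},\qquad c_*>0.$$

Let $\phi$ be the normalized indicator of $[-a,a]$. Since $\gamma_{\rm gs}\ge0$ pointwise, Fatou's lemma gives

$$\langle\phi|\gamma_{\rm gs}|\phi\rangle=\frac a2\iint_{[-1,1]^2}\gamma_{\rm gs}(au,au')\,du\,du'\ge c\sqrt N. \tag{S5}$$

## III. A condensate bound from number fluctuations

Let $\Psi_{\rm F}$ be the Slater determinant of orthonormal orbitals $u_1,\dots,u_M$, with density $n=\sum_i|u_i|^2$. For an interval $I$, let $A_I$ be the matrix $\int_Iu_iu_j^*$, with eigenvalues $a_i\in[0,1]$. The mean and variance of $N_I$ are

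$$n(I)=\operatorname{Tr}A_I,\qquad v(I)=\operatorname{Tr}A_I(1-A_I).$$

We write $v(x,x')$ when $I$ has end points $x$ and $x'$.

Expanding both determinants along the first coordinate, as in Ref. [10], gives

$$G_z(x,x'):=M\!\int\! dX\,\Psi_{\rm F}(x,X)\Psi_{\rm F}^*(x',X)\,z^{N_I(X)}=\sum_{ij}u_i(x)u_j^*(x')\operatorname{cof}_{ij}[1-(1-z)A_I].$$

The norm of a cofactor matrix is the product of all singular values of the original matrix except the smallest. Therefore

$$|G_z(x,x')|\le\sqrt{n(x)n(x')}\,\max_j\prod_{i\ne j}|1-(1-z)a_i|. \tag{S6}$$

The bosonic matrix is $\gamma=G_{-1}$. We have $|1-2a|\le e^{-2a(1-a)}$ and $2a(1-a)\le\frac12$, so Eq. (6) follows.

**Lemma.** *Let $\mathbb R$ be divided into $W$ intervals, called windows. Suppose that a constant $b$ and a positive measure $\nu$ satisfy*

$$n(I)\le b\,v(I)+\nu(I) \tag{S7}$$

*for every interval $I$ contained in a window. Then $\|\gamma\|\le e^{1/2}[2bW+\nu(\mathbb R)]$.*

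*Proof.* The quantity $\sqrt{v(x,x')}$ is the standard deviation of $N_{(-\infty,x')}-N_{(-\infty,x)}$, so it obeys the triangle inequality.

Fix any $x\in\mathbb R$ and any window $w$, and let $S_r=\{x'\in w:v(x,x')\le r\}$. Any two points of $S_r$ bound an interval inside $w$ with $v\le4r$. By Eq. (S7), $n(S_r)\le4br+\nu(w)$. It follows that

$$\int_wn(x')e^{-2v(x,x')}dx'=\int_0^\infty2e^{-2r}n(S_r)\,dr\le2b+\nu(w).$$

Equation (6) and the Cauchy–Schwarz inequality give

$$\langle\phi|\gamma|\phi\rangle\le e^{1/2}\iint|\phi(x)|^2\,n(x')\,e^{-2v(x,x')}\,dx'\,dx.$$

Summing over the windows proves the lemma. ∎

## IV. Number fluctuations after dissipation

Fix $t$ with $\sin t\neq0$. With a large constant $C_1$, define

$$m_0=\lceil2T\ln N\rceil,\qquad R=\sqrt{2(N+m_0)},\qquad k(x)=\sqrt{(R^2-x^2)_+},$$

$$\Lambda=C_1\ln N,\qquad k_0=(R\Lambda)^{1/3}.$$

Call $\mathcal E=\{x:k(x)\le k_0\}$ the edge. Divide its complement into intervals $J$, called cells, with $\Lambda\le\int_Jk\le2\Lambda$. Since $|(k^3)'|\le3Rk$, the function $k^3$ varies by at most $6k_0^3$ in a cell. So $k$ varies by less than a factor of two, and

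$$|J|\le4\Lambda/k(x)\qquad\text{for all }x\in J. \tag{S8}$$

**Step 1: typical outcomes.** Each of the following conditions fails with probability $O(1/N)$.

(a) *$m\le m_0$.* This follows from Eq. (S1). When it holds, $V$ lies in the span of the lowest $N+m_0$ levels. Also, Eq. (S3) gives $|\langle N_J\rangle-\pi^{-1}\int_Jk|\le C+2m_0$ for every interval $J$.

(b) *Every cell contains a point of $Y$.* Given (a), a cell contains none with probability

$$\langle\eta^{N_J}\rangle=\det[1-(1-\eta)A_J]\le e^{-(1-\eta)\langle N_J\rangle},$$

evaluated in the initial eigenstate. For large $C_1$ this is at most $N^{-2}$. There are fewer than $N$ cells.

(c) *$|\theta'(x)|\le k_0(1+|x|/R)$ for all $x$.* On a unit interval, $\sup|\theta'|\le\int(|\theta'|+|\theta''|)$, which has finite moments of all orders. Markov's inequality for the ninth moment, summed over unit intervals, bounds the failure probability by $CRk_0^{-9}\le C/N$.

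Since $\|\gamma_t^Y\|\le N$, the failures contribute $O(1)$ to $N_{\rm c}(t)$. From now on we assume (a)–(c).

Every $f=e^{i\theta}sf_0\in V_Y$ is continuous, because $f_0$ vanishes where $s$ jumps. It satisfies $|f|=|f_0|$ and $|f'|\le|f_0'|+|\theta'f_0|$. Equation (S4) with $L=N+m_0$ implies

$$\int\frac{|f_0'|^2}{\max(k,k_0)^2}\,dx\le C\|f\|^2. \tag{S9}$$

Let $x_t=x\cos t+p\sin t$ be the position operator at time $t$, and let $Q_w$ be its spectral projector on an interval $w$. We will construct windows $w$ such that

$$\|f\|^2\le C\Lambda^2\|(1-Q_w)f\|^2+2\int_{\mathcal E}|f|^2\qquad\text{for all }f\in V_Y. \tag{S10}$$

**Step 2: the nodes.** Let $\kappa\ge k_0$, and let $w$ be an interval with center $w_0$ and length

$$|w|\le\frac{\kappa|\sin t|}{16\Lambda}. \tag{S11}$$

Put $u=Q_wf$ and $h=|u|$. We have $x_t-w_0=\sin t\;e^{-i\varphi}\,p\,e^{i\varphi}$, where $\varphi'(x)=(x\cos t-w_0)/\sin t$. Hence

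$$\|h'\|\le\|(e^{i\varphi}u)'\|\le\frac{|w|\,\|f\|}{2|\sin t|}\le\frac{\kappa\|f\|}{32\Lambda}.$$

Consider a cell $J$ of length $\ell$. For $0<\delta\le1$, choose a subinterval $S$ of length $\delta\ell$ that contains a point of $Y$. Below, subscripts on norms indicate the region of integration. Since $f_0$ vanishes at that point, $\|f\|_S^2\le(\delta\ell)^2\|f_0'\|_J^2$.

For $x\in J$ and $x'\in S$ we have $h(x)^2\le2h(x')^2+2\ell\|h'\|_J^2$. Average over $x'$, integrate over $x$, and use $\|u\|_S^2\le2\|f\|_S^2+2\|f-u\|_J^2$. The result is

$$\|u\|_J^2\le4\delta\ell^2\|f_0'\|_J^2+\frac4\delta\|f-u\|_J^2+2\ell^2\|h'\|_J^2.$$

Sum this over the cells that meet $\{k>\kappa\}$. By Eqs. (S8) and (S9), the first terms add to at most $C\delta\Lambda^2\|f\|^2$. We choose $\delta=c/\Lambda^2$ so that this is at most $\|f\|^2/32$. Since $\ell\le4\Lambda/\kappa$, the last terms also add to at most $\|f\|^2/32$. Using $|f|^2\le2|u|^2+2|f-u|^2$, we obtain

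$$\int_{k>\kappa}|f|^2\le\tfrac18\|f\|^2+C\Lambda^2\|(1-Q_w)f\|^2. \tag{S12}$$

For $\kappa=k_0$ this proves Eq. (S10).

**Step 3: longer windows.** Let $k_0<\kappa\le R$. Suppose that $w$ satisfies Eq. (S11) and lies at distance at least $C_2\kappa$ from both points $\pm R\cos t$.

Choose a cutoff $0\le\chi\le1$ that equals one on $[R-\kappa^2/R,\,R]$, vanishes for $|x-R|\ge2\kappa^2/R$, and obeys $|\chi'|\le R/\kappa^2\le\kappa$. On its support, $k\le2\kappa$, $|x-R|\le2\kappa$ and $|\theta'|\le4\kappa$. Equation (S9) then gives

$$\|(x_t-R\cos t)\chi f\|\le\|(x-R)\chi f\|+\|\chi'f\|+\|\chi f'\|\le C\kappa\|f\|.$$

Thus $\|Q_w\chi f\|\le(C/C_2)\|f\|$. Fix $C_2\ge5$ so large that this is at most $\|f\|/16$. Then

$$\int\chi|f|^2=\langle Q_w\chi f|f\rangle+\langle\chi f|(1-Q_w)f\rangle\le\tfrac18\|f\|^2+4\|(1-Q_w)f\|^2.$$

The same estimate holds for $\chi(-x)$. The two cutoffs cover $\{0<k\le\kappa\}$, and $\{k=0\}\subset\mathcal E$. Adding both estimates to Eq. (S12) gives

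$$\|f\|^2\le\tfrac38\|f\|^2+C\Lambda^2\|(1-Q_w)f\|^2+\int_{\mathcal E}|f|^2,$$

which implies Eq. (S10).

**Step 4: covering the line.** By (a), $\|xf_0\|^2+\|f_0'\|^2\le R^2\|f\|^2$. With (c), this gives $\|x_tf\|\le(\sqrt2R+2k_0)\|f\|\le2R\|f\|$ for large $N$. For each half-line $w$ outside $[-4R,4R]$ we therefore have $\|Q_wf\|\le\|f\|/2$, and Eq. (S10) holds.

On $[-4R,4R]$ define

$$\kappa(\xi)=\max\{k_0,\ \operatorname{dist}(\xi,\{\pm R\cos t\})/C_2\}\le R.$$

Lay down windows from left to right. The window starting at $\xi$ has length $\kappa(\xi)|\sin t|/(32\Lambda)$, and the last one is cut off at $4R$. Within a window, $\kappa(\cdot)$ stays within a factor of two of its starting value. So Step 2 or Step 3 applies, with $\kappa$ equal to the minimum over the window. The total number of windows is

$$W\le3+\frac{64\Lambda}{|\sin t|}\int_{-4R}^{4R}\frac{d\xi}{\kappa(\xi)}\le\frac{C\Lambda\ln N}{|\sin t|}.$$

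**Step 5: conclusion.** Let $P$ project on $V_Y$, and let $B=P1_{\mathcal E}P$. At time $t$, the matrix $A_I$ of Section III has the same eigenvalues as $PQ_IP$ on $V_Y$.

If $I$ lies in a window $w$, then $Q_I\le Q_w$. Equation (S10) therefore gives the operator inequality

$$1\le C\Lambda^2(1-PQ_IP)+2B\qquad\text{on }V_Y.$$

Multiply by $PQ_IP\ge0$ and take the trace. This yields Eq. (S7), with $b=C\Lambda^2$ and the positive measure $\nu(I)=2\operatorname{Tr}(Q_IB)$.

By Eq. (S2), the density of $V_Y$ is at most that of $V$. So (a) gives

$$\nu(\mathbb R)=2\operatorname{Tr}B\le C\,(k_0^3/R+1+m_0)\le C\Lambda.$$

The Lemma now gives $\|\gamma_t^Y\|\le C\Lambda^3\ln N/|\sin t|$. Averaging over the outcomes proves the upper bound in Eq. (3). ∎

## V. Total atom number for any lost fraction

The bosonic and fermionic kernels differ by $(-1)^{N_I}$. So Eq. (5) can be written as $\gamma_0^{\rm F}=\eta D\,\mathbb E\,G_{2\eta-1}$, where the average is over the initial eigenstates.

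Choose $\alpha>0$ with $\alpha\le2\min(\eta,1-\eta)$ and $4\alpha T\le1$. Then $|1-2(1-\eta)a|\le e^{-\alpha a}$ for $0\le a\le1$. Equations (S6) and (S3) give

$$|G_{2\eta-1}(x+K,x)|\le Ce^{\alpha m}\,[n(x)+n(x+K)]\,\beta(x),$$

$$\beta(x)=\exp\Big[-\frac\alpha\pi\int_x^{x+K}\sqrt{(2N-y^2)_+}\,dy\Big].$$

The function $\beta$ lies in $[0,1]$ and has total variation at most two. By Eq. (S3), replacing $n$ with the semicircle changes $\int[n(x)+n(x+K)]\beta(x)\,dx$ by at most $C(1+m)$. By Eq. (S1), the average of $(1+m)e^{\alpha m}$ is bounded. Rescaling $x=\sqrt{2N}\,u$ in Eq. (7), we find

$$\limsup_{N\to\infty}\frac{|F(\pi/2)|}{N}\le C\int_{-1}^1\sqrt{1-u^2}\;e^{-\alpha\sigma\sqrt{1-u^2}/\pi}\,du\le\frac{C}{\sigma^3},$$

with $C$ independent of $\sigma$.

On the other hand, $F(0)/N\to2\eta J_1(\sigma)/\sigma$. This limit is below $-c\,\sigma^{-3/2}$ at the minima of $J_1$ on the positive axis. Taking $\sigma$ at a sufficiently distant minimum gives $F(\pi/2)-F(0)\ge cN$ for large $N$. Together with periodicity, this proves Eq. (4). ∎
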